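\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\RG}{R\Gamma}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\aPic}{\widehat{\mathrm{Pic}}}

\begin{document}

\title[Derived invariants over $\Z$]{Derived category invariants and spectral L-series over $\Z$}
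\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For free actions of finite groups on projective schemes over $\Z$, we compute extension classes in coherent cohomology by a congruence for determinants of Laplacians. The congruence comes from an equivariant class number formula. We also find all the groups which occur when the cohomology is that of a sphere.
\end{abstract}

\maketitle

\section{Introduction}

Special values of L-functions are usually compared with Euler characteristics. An Euler characteristic forgets how the cohomology groups of a complex are glued together. Cassou-Nogu\`es, Chinburg, Erez and Taylor \cite{CCET} showed that over a finite field this gluing is also visible to an L-function. They considered tame actions on varieties whose structure sheaf has just two non-zero cohomology groups, and they related the resulting extension class to a zero of a zeta function modulo $p$. They proposed looking for such relations on projective schemes over $\Z$. This paper supplies one. The L-series which appear are the zeta functions of Dolbeault Laplacians, and the extension class is recovered from their derivatives at $0$.

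In Section 2 we take a finite group $G$ acting freely on a scheme $X$ which is projective and flat, of relative dimension $d$, over $\Z$ or a localization of $\Z$. When $\O_X$ has cohomology only in degrees $0$ and $n$, there is a class $\beta(X,G)$ which generates the cyclic group $\Ext^{n+1}_G(H^n(\O_X),H^0(\O_X))$. If $G$ is cyclic of order $m=p^a$, a choice of generators of $H^n(\O_X)$ turns this class into a residue $b\in(\Z/m)^*$.

In Section 3 we assume that the generic fibre is smooth, and at first we impose no condition on the cohomology. Each unitary representation $V$ of $G$ gives a flat bundle on $(X/G)(\C)$, and hence a product $Z(V)$ of determinants of Laplacians. For a hyperbolic curve this is essentially a value of a Selberg zeta function. Theorem \ref{thm:formula} and Corollary \ref{cor:formula} show that $\RG(X,\O_X)$ is represented by a complex of based free $\Z[G]$-modules whose regulators satisfy
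\begin{equation}\label{eq:intro}
\frac{Z(V)}{\Reg(V)}=\Big(\frac{Z(1)}{\Reg(1)}\Big)^{\dim V}\qquad\text{for all }V .
\end{equation}
Here we assume that the Sylow subgroups of $G$ are abelian, and that either $d\le2$ or the primes dividing $\#G$ are regular. For every $G$, and over every localization of $\Z$, the same is true of the direct sum of $(\#G)^{d+2}$ copies of the complex. This is the counterpart, for these L-series, of the conjectures of Stark and Chinburg on Artin L-series.

Theorem \ref{thm:class} then determines the extension class. For $G$ cyclic of order $m=p^a$ we form an element $\theta$ of the complex group ring, modulo the norm element, out of the numbers $Z(\chi)$ and Gram determinants of harmonic forms. Under the hypotheses of \eqref{eq:intro}, $\theta$ has $p$-integral rational coefficients and its augmentation satisfies
$$\varepsilon(\theta)\equiv b^2 \pmod m .$$
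If we only know that the action is free over $\Z_{(p)}$, this holds after both sides are raised to a power of $p$. That is still enough to determine $\pm b$ modulo $p$. The propositions behind these theorems are proved in Section 4.

In Section 5 we ask which groups and classes occur when $H^n(\O_X)=\Z$. This is an arithmetic version of the spherical space form problem, and the answer agrees with the topological one. In particular, $G$ acts freely on such a scheme with trivial dualizing sheaf if and only if $G$ acts freely on a sphere. The last section gives examples, among them the hypersurfaces of \cite{CCET}.

The closest earlier work is that of Pappas \cite{P1,P2}. He proved, without metrics, that under hypotheses of the same kind twice the class of $\RG(X,\O_X)$ is the class of a free module. We take from him the reduction to Sylow subgroups by nilpotence in $K_0$, and the analysis of a determinant of cohomology through its iterated differences and cyclotomic class groups. The new point is that the Quillen metric can be carried through this analysis. The metric also makes the differences rigid, so that no functorial theorem of the cube is needed. Arakelov class groups of group rings come from Chinburg, Pappas and Taylor \cite{CPT}, who related the de Rham complex to $\epsilon$-constants. The arithmetic Riemann--Roch theorem \cite{GS} controls our classes only modulo torsion, and so cannot detect $b$. The proof of Proposition \ref{prop:milnor} carries an idea of Milnor \cite{Mi} over to coherent cohomology.

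These results fall short of a complete answer in three ways. We obtain no formula in terms of Hasse--Weil L-functions. At primes where the Sylow subgroup is not abelian, and at certain irregular primes when $d>2$, we only bound the order of the error in \eqref{eq:intro}. In Section 5 we determine all the groups, but we determine all the classes only when the Sylow $2$-subgroups are cyclic.

\section{Schemes with two non-vanishing cohomology groups}

Let $R$ be a subring of $\Q$. Let $G$ be a finite group acting freely on a projective flat $R$-scheme $X$ whose generic fibre has dimension at most $d$. The quotient map $\pi:X\to Y=X/G$ is then a $G$-torsor. For each vector bundle $E$ on $Y$, the complex $\RG(X,\pi^*E)$ is a perfect complex of $R[G]$-modules \cite{Na,Ch}.

\begin{Hypothesis}\label{hyp:two}
One has $H^0(\O_X)=R$. There is an integer $n\ge1$ such that $H^n(\O_X)$ is torsion-free and $H^i(\O_X)=0$ for $i\ne0,n$.
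\end{Hypothesis}

\begin{lemma}\label{lem:beta}
Under Hypothesis \ref{hyp:two}, $\RG(X,\O_X)$ gives an exact sequence
\begin{equation}\label{eq:seq}
0\to R\to P^0\to\cdots\to P^n\to H^n(\O_X)\to0
\end{equation}
in which the $P^i$ are finitely generated projective $R[G]$-modules. Its class $\beta(X,G)$ generates $\Ext^{n+1}_{R[G]}(H^n(\O_X),R)$, and this group is isomorphic to $R/(\#G)R$.
\end{lemma}

\begin{proof}
Take a bounded complex $P^\bullet$ of finitely generated projectives representing $\RG(X,\O_X)$. The part in degrees above $n$ splits off. The cokernel of $P^{-1}\to P^0$ is torsion-free and of finite projective dimension, so it is projective. This gives \eqref{eq:seq}.

Dimension shifting identifies the Ext group with the cokernel of $\Hom_G(P^0,R)\to\Hom_G(R,R)=R$, and $\beta(X,G)$ with the class of $1$. The image of $1$ in $P^0$ is invariant, so it is a norm. Every equivariant map $P^0\to R$ therefore sends it into $(\#G)R$. Summing the translates of an $R$-linear retraction $P^0\to R$ gives a map which sends it to $\#G$.
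\end{proof}

Restriction to a subgroup $C$ is thus reduction modulo $\#C$, and it sends $\beta(X,G)$ to $\beta(X,C)$. Reducing \eqref{eq:seq} modulo $p$ gives the class studied in \cite{CCET}. So to find $\beta(X,G)$ modulo $p$ it is enough to treat cyclic $p$-groups.

For the rest of this section $R=\Z_{(p)}$ and $G=\langle t\rangle$ has order $m=p^a>1$. Put $\Lambda=R[G]$ and $N=\sum_{g\in G}g$. Let $W_n$ be the complex
$$\Lambda\xrightarrow{\,t-1\,}\Lambda\xrightarrow{\,N\,}\Lambda\xrightarrow{\,t-1\,}\cdots\longrightarrow\Lambda$$
in degrees $0,\dots,n$. We identify $H^0(W_n)$ with $R$ by $N\mapsto1$. The module $M(n)=H^n(W_n)$ is $\Lambda/(t-1)$ if $n$ is odd and $\Lambda/(N)$ if $n$ is even. Let $\beta_n\in\Ext_\Lambda^{n+1}(M(n),R)$ be the class of $W_n$.

\begin{lemma}\label{lem:frame}
Under Hypothesis \ref{hyp:two} there is an isomorphism of $\Lambda$-modules $\varphi:M(n)\oplus\Lambda^r\to H^n(\O_X)$ for some $r\ge0$.
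\end{lemma}

\begin{proof}
The $R$-dual of \eqref{eq:seq} is the beginning of a free resolution of $R$ over the local ring $\Lambda$. Such a resolution is the sum of the minimal one and a split exact complex. The minimal one has differentials $t-1$ and $N$ alternately. Truncating and dualizing back shows that $P^\bullet$ is homotopy equivalent to $W_n\oplus\Lambda^r[-n]$.
\end{proof}

\begin{Definition}
We call such a $\varphi$ a \emph{framing}, and we define $b(\varphi)\in(\Z/m)^*$ by $\varphi^*\beta(X,G)=b(\varphi)\,\beta_n$.
\end{Definition}

The pair $(\varphi,b(\varphi))$ determines $\RG(X,\O_X)$ in the derived category.

\section{Extension class invariants arising from metrics}

We return to arbitrary $R$ and $G$. Hypothesis \ref{hyp:two} will not be needed until Theorem \ref{thm:class}.

\begin{Hypothesis}\label{hyp:smooth}
The generic fibre of $Y$ is smooth, and a K\"ahler metric on $Y(\C)$ has been fixed.
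\end{Hypothesis}

For an $R[G]$-module or complex $P$ and a unitary representation $V$ of $G$, put $P_V=(P\otimes_RV)^G$. Let $P$ be finitely generated and projective. A \emph{norm} on $P$ is a family of norms on the lines $\det P_V$ which is compatible with isometries and orthogonal sums in $V$. A basis of a free module gives it a standard norm: for $P=R[G]$ we declare $v\mapsto\sum_g g\otimes gv$ to be an isometry $V\to P_V$.

Form the Grothendieck group of isometry classes of normed projective modules under direct sum. Let $A(R[G])$ be its quotient by the classes of $R[G]$ with $c^{\dim V}$ times the standard norm, for all $c>0$. This is a reduced form of the arithmetic class group of \cite{CPT}. It vanishes when $G$ is trivial. For $H\subset G$ the identification $(\Ind P)_V=P_{V|H}$ gives a homomorphism $\Ind:A(R[H])\to A(R[G])$.

Let $P^\bullet$ be a bounded complex of finitely generated projectives with a norm on the lines
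$$\det P^\bullet_V=\bigotimes_q(\det H^q(P^\bullet_V))^{(-1)^q}.$$
Choose norms on the $P^q$ whose alternating product is the given one. The class $\sum(-1)^q[P^q]$ in $A(R[G])$ is independent of this choice, and is invariant under isometric quasi-isomorphisms. It is additive in exact triangles, provided the isomorphism of determinants is an isometry up to a factor $c^{\dim V}$. If the $P^q$ are free with given bases, then these bases and an orthonormal basis of $V$ give a generator $w_V$ of $\det P^\bullet_V$. It is defined up to a scalar of absolute value $1$.

\begin{lemma}\label{lem:zero}
A normed perfect complex has class $0$ if and only if it is represented by a bounded complex of based free modules with $\|w_V\|=c^{\dim V}$ for some $c>0$. If $G$ is abelian and the complex is already based and free, its class is $0$ if and only if there are $c>0$ and $u\in R[G]^*$ with $\|w_\chi\|=c\,|\chi(u)|$ for all characters $\chi$.
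\end{lemma}

\begin{proof}
After adding acyclic complexes we may assume that every term is free with a standard norm, except for one term $P$. The class vanishes exactly when there is an isometry $P\oplus Q\oplus F\cong Q\oplus F'$, where $F$ and $F'$ are free with norms $c^{\dim V}$ times standard ones. By adding a complement we may take $Q$ to be free with a standard norm. Now add the acyclic complex $Q\oplus F\to Q\oplus F$ and use the basis of $Q\oplus F'$. For the second statement $P$ is itself based and free. The isometry is then an invertible matrix over $R[G]$, and $u$ is its determinant or the inverse of that.
\end{proof}

Let $E$ be a vector bundle on $Y$ with a hermitian metric on $Y(\C)$. Let $\V=(\pi_*\O_X\otimes V)^G$ be the flat unitary bundle attached to $V$. Then $\RG(X,\pi^*E)_V=\RG(Y(\C),E\otimes\V)$. Let $\zeta_q(s,V)$ be the zeta function of the non-zero spectrum of $\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ on $(0,q)$-forms with values in $E\otimes\V$. Following Ray and Singer \cite{RS}, put
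$$Z(V)=\exp\Big(\sum_q(-1)^q\,q\,\zeta_q'(0,V)\Big).$$
Harmonic forms give the determinant of cohomology a norm $|\cdot|_{L^2}$. The Quillen norm is defined by $\|\cdot\|^2=|\cdot|_{L^2}^2/Z(V)$. We let
$$\Omega_{X/Y}(E)\in A(R[G])$$
be the class of $\RG(X,\pi^*E)$ with its Quillen norms.

\begin{Definition}\label{def:adm}
A prime $\ell$ is \emph{$d$-admissible} if $\ell=2$, or if the $\omega^{-j}$-eigenspace of the $\ell$-class group of $\Q(\mu_\ell)$ vanishes for $1\le j\le d+1$. Here $\omega$ is the Teichm\"uller character.
\end{Definition}

Regular primes are $d$-admissible for every $d$. Herbrand's theorem \cite[Thm.~6.17]{Wa} shows that the eigenspaces with $j=1,3$ always vanish, and Kurihara \cite{Ku} proved this for $j=2$. So every prime is $d$-admissible if $d\le2$. For any fixed $d$, all but finitely many primes are $d$-admissible, by Herbrand's theorem and \cite{So}.

Our computation of $\Omega_{X/Y}$ rests on three propositions, whose proofs are postponed to Section 4.

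\begin{prop}\label{prop:add}
The class $\Omega_{X/Y}(E)$ does not depend on the metric of $E$. It defines a homomorphism $\Omega_{X/Y}:K_0(Y)\to A(R[G])$.
\end{prop}

\begin{prop}\label{prop:ind}
Let $H$ be a subgroup of $G$ of index $i$, and give $Y'=X/H$ the K\"ahler metric pulled back from $Y$. Then
$$i^{d+2}\,\Omega_{X/Y}(K_0(Y))\subset\Ind\,\Omega_{X/Y'}(K_0(Y')).$$
\end{prop}

\begin{prop}\label{prop:ab}
If $R=\Z$, $G$ is an abelian $\ell$-group and $\ell$ is $d$-admissible, then $\Omega_{X/Y}=0$.
\end{prop}

\begin{thm}\label{thm:formula}
Assume Hypothesis \ref{hyp:smooth}, and let $E$ be a vector bundle on $Y$.
\begin{enumerate}
\item[i)] The class $\Omega_{X/Y}(E)$ is killed by $(\#G)^{d+2}$.
\item[ii)] Suppose that $R=\Z$, that $\ell$ is $d$-admissible, and that the Sylow $\ell$-subgroups of $G$ are abelian. Then the $\ell$-primary part of $\Omega_{X/Y}(E)$ is zero.
\end{enumerate}
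\end{thm}

\begin{proof}
For (i), apply Proposition \ref{prop:ind} to the trivial subgroup. For (ii), apply it to a Sylow $\ell$-subgroup and use Proposition \ref{prop:ab}.
\end{proof}

For a based free complex representing $\RG(X,\pi^*E)$, define the regulator $\Reg(V)=|w_V|^2_{L^2}$.

\begin{cor}\label{cor:formula}
Suppose that $R=\Z$, that the Sylow subgroups of $G$ are abelian, and that every prime dividing $\#G$ is $d$-admissible. Then $\RG(X,\pi^*E)$ is represented by a bounded complex of based free $\Z[G]$-modules for which \eqref{eq:intro} holds. For arbitrary $R$ and $G$, the same is true over $R[G]$ with $E$ replaced by the sum of $(\#G)^{d+2}$ copies of $E$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:formula} and Lemma \ref{lem:zero} we can arrange that $\Reg(V)/Z(V)=\|w_V\|^2=c^{2\dim V}$. Taking $V=1$ identifies $c$.
\end{proof}

We now turn to the extension class. Assume Hypotheses \ref{hyp:two} and \ref{hyp:smooth}, with $R=\Z_{(p)}$, $G=\langle t\rangle$ of order $m=p^a>1$, and $E=\O_Y$. Fix a framing $\varphi$. Let $y$ be the image of $1\in M(n)$, and let $x_1,\dots,x_r$ be the images of the basis of $\Lambda^r$.

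For $x\in H^n(\O_X)$ and a character $\chi$, write $x_\chi=\sum_g gx\otimes\chi(g)$. The vectors $x_{j,\chi}$ form a basis of $H^n(\O_X)_\chi$, except in the following two cases. If $n$ is odd and $\chi=1$, we must adjoin $y$. If $n$ is even and $\chi\ne1$, we must adjoin $y_\chi$. These bases, together with $1\in H^0(\O_X)$ when $\chi=1$, give a generator $h_\chi$ of the determinant of cohomology. Put $\Reg_\varphi(\chi)=|h_\chi|^2_{L^2}$ and $s=\lceil n/2\rceil$. Let $\theta$ be the element of $\C[G]/(N)$ such that
\begin{equation}\label{eq:theta}
\chi(\theta)=m^{2s}\,|1-\chi(t)|^{2s}\;\frac{\Reg_\varphi(\chi)}{Z(\chi)}\cdot\frac{Z(1)}{\Reg_\varphi(1)}\qquad\text{for all }\chi\ne1 .
\end{equation}
The augmentation gives a ring homomorphism $\varepsilon:\Lambda/(N)\to\Z/m$.

\begin{thm}\label{thm:class}
Let $e=m^{d+2}$. Then $\theta^e$ is a unit of $\Lambda/(N)$, and
$$\varepsilon(\theta^e)=b(\varphi)^{2e}.$$
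Suppose in addition that $p$ is $d$-admissible, and that the action is the localization of a free action on a projective flat scheme over $\Z$. Then the same statements hold with $e=1$.
\end{thm}

\begin{proof}
Let $b$ be an integer representing $b(\varphi)$. The framing $\varphi\circ(b^{-1}\oplus1)$ pulls $\beta(X,G)$ back to $\beta_n$. It is therefore induced by an isomorphism
$$W_n\oplus\Lambda^r[-n]\longrightarrow\RG(X,\O_X)$$
in the derived category which sends $N$ to $1\in H^0(\O_X)$. This isomorphism sends $1\in M(n)$ to $b^{-1}y$. Let $w_\chi$ be the generators given by the obvious bases on the left.

For $\chi\ne1$, the complex $(W_n)_\chi$ has $s$ non-zero differentials. Each equals $\bar\chi(t)-1$ and goes from an even degree to an odd degree. The complex $(W_n)_1$ has $\lfloor n/2\rfloor$ non-zero differentials. Each equals $m$ and goes from an odd degree to an even degree. If $n$ is odd, the basis vector $N$ of $(W_n)_1$ in degree $n$ maps to $mb^{-1}y$. Put $\delta=0$ for $n$ odd and $\delta=1$ for $n$ even. We find
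$$w_\chi=\pm(\bar\chi(t)-1)^s\,b^{-\delta}h_\chi\quad(\chi\ne1),\qquad w_1=\pm m^{-s}\,b^{1-\delta}h_1 .$$
Comparison with \eqref{eq:theta} gives $\chi(\theta)=b^2\,\|w_\chi\|^2/\|w_1\|^2$.

In both cases of the theorem, Theorem \ref{thm:formula} gives $e\,\Omega_{X/Y}(\O_Y)=0$. By Lemma \ref{lem:zero} there is a unit $u$ of $\Lambda$ with $\|w_\chi\|^e=c\,|\chi(u)|$ for all $\chi$. Dividing $u$ by its augmentation, we may assume that this augmentation is $1$, and then $c=\|w_1\|^e$. Let $\bar u$ be the image of $u$ under $g\mapsto g^{-1}$. Then $\theta^e=b^{2e}u\bar u$ in $\C[G]/(N)$, and the theorem follows.
\end{proof}

\begin{cor}
The analytic invariants in \eqref{eq:theta} determine $b(\varphi)$ modulo $p$ up to sign. In the second case of Theorem \ref{thm:class}, with $p$ odd, they determine $b(\varphi)\in(\Z/m)^*$ up to sign.
\end{cor}

\begin{proof}
Since $e$ is a power of $p$, we have $b^{2e}\equiv b^2$ modulo $p$. For odd $p$ the group $(\Z/m)^*$ is cyclic.
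\end{proof}

\section{Proof of Propositions \ref{prop:add}, \ref{prop:ind} and \ref{prop:ab}}

We use two known results.

The first is the anomaly formula of Bismut, Gillet and Soul\'e \cite{BGS}. Let $\mathcal E$ be a short exact sequence of hermitian holomorphic bundles on a compact K\"ahler manifold, and let $L$ be a further hermitian bundle. The sequence $\mathcal E\otimes L$ gives an isomorphism between determinants of cohomology. The logarithm of its Quillen norm is a universal constant times $\int\mathrm{Td}\cdot\widetilde{\mathrm{ch}}(\mathcal E)\cdot\mathrm{ch}(L)$, where $\widetilde{\mathrm{ch}}$ is the Bott--Chern class. If $L$ is flat and unitary, then the form $\mathrm{ch}(L)$ is the constant $\mathrm{rk}\,L$. So in that case the logarithm equals
\begin{equation}\label{eq:anomaly}
a(\mathcal E)\cdot\mathrm{rk}\,L,\qquad\text{with $a(\mathcal E)$ independent of $L$.}
\end{equation}
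A change of metric is the special case in which one term of $\mathcal E$ is zero.

The second concerns a Noetherian scheme of dimension at most $d+1$ which has an ample line bundle. In its $K_0$, every product of $d+2$ elements of rank zero vanishes \cite[V.3.10]{FL}.

\subsection{Proof of Proposition \ref{prop:add}}

An exact sequence $\mathcal E$ of bundles on $Y$ gives an exact triangle of perfect complexes of $R[G]$-modules. By \eqref{eq:anomaly}, the resulting isomorphism of determinants at $V$ has norm $\exp(a(\mathcal E))^{\dim V}$. Such factors do not change classes in $A(R[G])$. \qed

\subsection{Proof of Proposition \ref{prop:ind}}

Let $\rho:Y'\to Y$ be the projection and put $\mathcal A=\rho_*\O_{Y'}$. Give $\mathcal A$ the metric for which the points of each fibre of $\rho$ form an orthonormal basis. The $G$-scheme $X\times_YY'$ is induced from the $H$-scheme $X$. Hence
$$\RG(X,\pi^*(E\otimes\mathcal A))=\Ind\,\RG(X,\pi^*E).$$
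On $V$-parts, this comes from the identification of the Dolbeault complex of $E\otimes\mathcal A\otimes\V$ on $Y(\C)$ with that of $\rho^*E\otimes\rho^*\V$ on $Y'(\C)$. That identification is an isometry, and $\rho^*\V$ is the flat bundle attached to $V|H$. So the Quillen norms agree, and by additivity
$$\Omega_{X/Y}(\xi\cdot[\mathcal A])=\Ind\,\Omega_{X/Y'}(\rho^*\xi)\qquad\text{for all }\xi\in K_0(Y).$$
Since $([\mathcal A]-i)^{d+2}=0$, the integer $i^{d+2}$ is a multiple of $[\mathcal A]$ in $K_0(Y)$. The proposition follows. \qed

\subsection{Proof of Proposition \ref{prop:ab}}

Let $B$ be a finite abelian group and $S=\Spec\Z[B]$. Write $\aPic(S)$ for the group of isometry classes of line bundles on $S$ with a norm on each complex fibre. We write it additively. By Parseval's formula, an element of $\Z[B]$ whose values at all characters have absolute value $1$ lies in $\pm B$. Therefore
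\begin{equation}\label{eq:rigid}
\text{the isometric automorphisms of a normed line bundle on $S$ are $\pm B$.}
\end{equation}
A vector bundle $M$ on $Y\times S$, with metrics on the complex fibres, has a determinant of cohomology with Quillen norms. We denote it by $\lambda(M)\in\aPic(S)$. Its formation commutes with base change.

Let $T=\Spec\Z[G]$ be the Cartier dual of $G$. The sheaf $\pi_*\O_X$ defines a line bundle $\LL$ on $Y\times T$. Its pull-back to $X\times T$ has a canonical generator, which $G$ transforms by the universal character or its inverse. We give $\LL$ the flat metrics in which this generator has norm $1$. The complex fibres of $\LL$ are then the flat unitary bundles attached to the characters of $G$. On $Y\times T\times T$ we have an isometry $\LL(x_0x_1)\cong\LL(x_0)\otimes\LL(x_1)$.

Put $L=\lambda(E\otimes\LL)\in\aPic(T)$. For $k\ge1$ define
$$\Theta^k=\sum_{I\subset\{1,\dots,k\}}(-1)^{k-\#I}\,L\Big(\prod_{i\in I}x_i\Big)\in\aPic(T^k).$$
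This class is symmetric in the $x_i$ and is trivial when any $x_i$ equals $1$. It satisfies
\begin{equation}\label{eq:diff}
\Theta^{k+1}(x_0,x_1,z)=\Theta^k(x_0x_1,z)-\Theta^k(x_0,z)-\Theta^k(x_1,z).
\end{equation}

It is enough to prove that $\Theta^1=0$. Indeed, $\Theta^1=L-L(1)$, so $L$ will then be free with a generator of constant norm. Every projective $\Z[G]$-module of positive rank is the sum of its determinant and a free module, so this gives $\Omega_{X/Y}(E)=0$. We will descend from $k=d+3$.

\begin{lemma}\label{lem:top}
One has $\Theta^{d+3}=0$.
\end{lemma}

\begin{proof}
For a vector bundle $M$ on $Y\times T^{d+2}$, choose metrics and put
$$\Psi(M)=\lambda(M\otimes\LL(x_0))-\lambda(M)\in\aPic(T\times T^{d+2}).$$
At each complex point the two terms have the same anomaly, by \eqref{eq:anomaly}. So $\Psi$ is independent of the metrics and defines a homomorphism on $K_0(Y\times T^{d+2})$. The multiplicativity of $\LL$ gives
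$$\Theta^{d+3}=\Psi\Big([E]\prod_{i=1}^{d+2}([\LL(x_i)]-1)\Big).$$
The product is zero, because $Y\times T^{d+2}$ has dimension at most $d+1$.
\end{proof}

\begin{lemma}\label{lem:torsor}
Let $0\le j\le d+1$ and $S=T^j$. Let $\eta\in H^1_{et}(S,G)$ satisfy $[a]^*\eta=a^j\eta$ for all positive integers $a$ prime to $\ell$, where $[a]$ is the $a$-th power map of $S$. Then $\eta=0$.
\end{lemma}

\begin{proof}
The irreducible components of $S$ are of the form $S_\nu=\Spec\Z[\zeta]$, with $\zeta$ a root of unity of $\ell$-power order. We first show that $\eta$ vanishes on each of them.

If $\Z[\zeta]=\Z$, this follows from Minkowski's theorem. Otherwise $\Q(\zeta)$ is totally complex, and class field theory regards $\eta|_{S_\nu}$ as a homomorphism from the $\ell$-class group of $\Q(\zeta)$ to $G$. For $\ell=2$ this class group is trivial. Suppose that $\ell$ is odd. The map $[a]$ induces $\sigma_a:\zeta\mapsto\zeta^a$, so $\eta(\sigma_a^{-1}\mathfrak c)=a^j\eta(\mathfrak c)$ for each ideal class $\mathfrak c$. Thus $\eta$ factors through the $\omega^{-j}$-eigenspace. This eigenspace vanishes for $\Q(\mu_\ell)$ by Definition \ref{def:adm}. It then vanishes for $\Q(\zeta)$ by Nakayama's lemma, because a single prime ramifies in the cyclotomic tower and it ramifies totally \cite[Prop.~13.22]{Wa}.

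The scheme $S$ has a unique point $s_0$ over $\ell$, and its residue field is $\F_\ell$. Every $S_\nu$ passes through $s_0$, and distinct components meet nowhere else. Choose a rational point of the torsor over $s_0$. It extends uniquely to a section over each $S_\nu$. These sections agree on the intersections, since the torsor is \'etale. Sections of an \'etale scheme descend along the finite surjection $\coprod S_\nu\to S$ \cite[IX.3.2]{SGA1}, so the torsor is trivial.
\end{proof}

\begin{lemma}\label{lem:descend}
If $1\le k\le d+2$ and $\Theta^{k+1}=0$, then $\Theta^k=0$.
\end{lemma}

\begin{proof}
Put $S=T^{k-1}$, and let $D$ be a normed line bundle on $T\times S$ with class $\Theta^k$. Choose an isometric trivialization of $D$ along $\{1\}\times S$. By \eqref{eq:diff} there is an isometry
$$\mu:D(x_0)\otimes D(x_1)\longrightarrow D(x_0x_1)$$
on $T\times T\times S$. Its restrictions to $x_1=1$ and to $x_0=1$ are isometric units $u(x_0)$ and $u'(x_1)$, and $u(1)=u'(1)$. Multiplying $\mu$ by $u(x_0)^{-1}u'(x_1)^{-1}u(1)$, we make both restrictions equal to $1$.

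By \eqref{eq:rigid}, an isometric unit on $T^2\times S$ or on $T^3\times S$ equals $1$ as soon as it does so whenever one of the $T$-coordinates is $1$. It follows that the normalized $\mu$ is unique, commutative and associative. So $D$ defines a commutative extension of $T_S$ by $\mathbb G_m$.

Such an extension splits locally for the flat topology, and its splittings form a torsor under the Cartier dual $G$ of $T$ \cite{Wat}. Let $\eta\in H^1_{et}(S,G)$ be the class of this torsor. By the uniqueness of $\mu$, it depends only on the isometry class of $D$. It is additive in $D$ and compatible with pull-back along endomorphisms of $S$.

By symmetry, $\Theta^k$ is additive in each of the $k-1$ variables of $S$. Hence $[a]^*D=a^{k-1}D$, and so $[a]^*\eta=a^{k-1}\eta$. Lemma \ref{lem:torsor} shows that $\eta=0$. Therefore $D$ has a generator $f$ with $\mu(f(x_0)\otimes f(x_1))=f(x_0x_1)$. Over each point of $S(\C)$, the norm of $f$ is a homomorphism from the finite group $T(\C)$ to the positive real numbers. It is thus identically $1$, and $\Theta^k=0$.
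\end{proof}

Lemmas \ref{lem:top} and \ref{lem:descend} give $\Theta^1=0$. This proves Proposition \ref{prop:ab}. \qed

\section{Coherent spheres}

In this section $R=\Z$, and we make no smoothness assumption. Call $X$ a \emph{coherent $n$-sphere} if it satisfies Hypothesis \ref{hyp:two} with $H^n(\O_X)\cong\Z$. Call such an $X$ \emph{Calabi--Yau} if in addition its geometric fibres are Gorenstein of pure dimension $n$, with trivial dualizing sheaf.

Suppose that $n$ is odd and that $G$ acts freely on a coherent $n$-sphere $X$. The character of a projective $\Z[G]$-module vanishes away from $1$, so $G$ acts trivially on $H^n(\O_X)$. A choice of generator of $H^n(\O_X)$ then makes $\beta(X,G)$ a generator of $H^{n+1}(G,\Z)\cong\Z/\#G$.

We call a class in $H^{n+1}(G,\Z)$ \emph{topological} if it is the extension class of the cochain complex of a finite simplicial complex which is homotopy equivalent to $S^n$ and on which $G$ acts freely. By Swan \cite{Sw} and Thomas--Wall \cite{TW}, the class of a sequence \eqref{eq:seq} with both ends $\Z$ is topological exactly when its finiteness obstruction $\sum(-1)^i[P^i]$ vanishes in $\mathrm{Cl}(\Z[G])$.

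\begin{thm}\label{thm:spheres}
Let $G$ be a finite group.
\begin{enumerate}
\item[i)] $G$ acts freely on some coherent sphere if and only if, for every prime $p$, its subgroups of order $p^2$ are cyclic.
\item[ii)] $G$ acts freely on some Calabi--Yau coherent sphere if and only if, for every prime $p$, its subgroups of order $p^2$ and $2p$ are cyclic. This happens if and only if $G$ acts freely on a sphere.
\item[iii)] Let $n$ be odd. Every topological class is of the form $\beta(X,G)$ for a coherent $n$-sphere $X$. Conversely, such a class $\beta(X,G)$ is topological as soon as its restriction to a Sylow $2$-subgroup is. In particular, if the Sylow $2$-subgroups are cyclic, the classes which occur are exactly the topological ones.
\end{enumerate}
\end{thm}

The condition on subgroups of order $2p$ is imposed by the fibre at $2$.

\begin{prop}\label{prop:milnor}
Let $k$ be an algebraically closed field of characteristic $2$. Let $X$ be a projective Gorenstein $k$-scheme of pure dimension $n\ge1$, with $\omega_X\cong\O_X$, $H^0(\O_X)=k$ and $H^i(\O_X)=0$ for $0<i<n$. Then a finite group acting freely on $X$ has at most one element of order $2$.
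\end{prop}

\begin{proof}
Let $C$ be the group of order $2$ which exchanges the factors of $Z=X\times X$. Write $H^*_C$ for equivariant cohomology of the structure sheaf. Let $h$ generate the line $H^n(\O_X)$, and let $h_1,h_2\in H^n(\O_Z)$ be its two pull-backs. In degrees at most $n$, the cohomology of $\O_Z$ is spanned by $1$, $h_1$ and $h_2$.

Fix a point $z$ of the diagonal. Restriction to $z$ splits the map $H^n(C,k)\to H^n_C(Z)$. The spectral sequence for $H^*_C(Z)$ therefore shows that
\begin{equation}\label{eq:inj}
H^n_C(Z)\longrightarrow H^n_C(z)\oplus H^n(\O_Z)^C
\end{equation}
is injective. The transfer $v=\mathrm{tr}(h_1)$ maps to $(0,h_1+h_2)$, and $h_1+h_2$ spans $H^n(\O_Z)^C$.

Let $\tau$ be an element of order $2$ in the group, and let $\Gamma_\tau\subset Z$ be its graph. This graph is stable under $C$ and does not meet the diagonal. Since $\omega_Z\cong\O_Z$, Serre duality shows that
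$$\Ext^n_Z(\O_{\Gamma_\tau},\O_Z)\longrightarrow H^n(\O_Z)$$
is dual to the restriction map $H^n(\O_Z)\to H^n(\O_{\Gamma_\tau})=k$, which is onto. So the source is a line and the map is injective. As the characteristic is $2$, the group $C$ acts trivially on this line.

Since $Z$ is Cohen--Macaulay, the cohomology of $\O_Z$ with supports in $\Gamma_\tau$ vanishes in degrees below $n$. In degree $n$, the equivariant cohomology with these supports is therefore the space of $C$-invariants. A generator of the line above thus gives a class $u\in H^n_C(Z)$ which is zero on $Z-\Gamma_\tau$ and non-zero in $H^n(\O_Z)$. By \eqref{eq:inj}, $u$ is a non-zero multiple of $v$. Hence $v$ vanishes on $Z-\Gamma_\tau$.

Suppose that $\tau'\ne\tau$ also has order $2$. The action is free, so $\Gamma_{\tau'}\subset Z-\Gamma_\tau$ and $v$ vanishes on $\Gamma_{\tau'}$. On the other hand, $H^n_C(\Gamma_{\tau'})=H^n(\O_{X'})$ with $X'=X/\langle\tau'\rangle$, and $v$ restricts to the trace of $h$. The trace map of an \'etale cover is surjective on structure sheaves, so it is surjective on top cohomology. Finally, $H^n(\O_{X'})$ is dual to $H^0(\omega_X)^{\tau'}=k$. So the trace of $h$ is not zero, which is a contradiction.
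\end{proof}

The proposition applies in particular to all finite quotients of the fundamental group of a smooth Calabi--Yau variety in characteristic $2$ whose corresponding cover is again Calabi--Yau in this strict sense.

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
We begin with the constructions. Let $\Delta$ be a finite simplicial complex on which $G$ acts simplicially and freely. Let $X(\Delta)$ be the Proj of its Stanley--Reisner ring over $\Z$. It is projective and flat, and it is the union of the coordinate spaces $\mathbb P_\sigma$ indexed by the faces $\sigma$. No $g\ne1$ preserves a face. Each point of $X(\Delta)$ lies in the open torus of exactly one $\mathbb P_\sigma$, so $G$ acts freely on $X(\Delta)$.

The natural map $\O_{X(\Delta)}\to R\varprojlim_\sigma\O_{\mathbb P_\sigma}$ is a quasi-isomorphism. One checks this on the graded rings, one monomial at a time: a monomial with support $\sigma_0$ contributes the diagram coinduced from $\Z$ at $\sigma_0$, and that diagram is acyclic with limit $\Z$. Since $\RG(\mathbb P_\sigma,\O)=\Z$, it follows that $\RG(X(\Delta),\O)$ is equivariantly isomorphic to the cochain complex of $\Delta$. This proves the first statement of (iii).

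A group whose subgroups of order $p^2$ are all cyclic has periodic cohomology. It therefore acts freely on a finite complex homotopy equivalent to a sphere \cite{Sw}. This gives the existence statement in (i). If its subgroups of order $2p$ are cyclic as well, it acts freely and smoothly on a sphere \cite{MTW}. Lift a triangulation of the quotient to get $\Delta$. Over every field, the Stanley--Reisner ring of a triangulated sphere is Gorenstein with $a$-invariant $0$ \cite[\S5.6]{BH}. So $X(\Delta)$ is Calabi--Yau. This gives the existence statement in (ii).

Conversely, suppose that $G$ acts freely on a coherent $n$-sphere $X$. Reduce \eqref{eq:seq} modulo $p$ and restrict it to a $p$-subgroup. The result shows that this subgroup has periodic cohomology modulo $p$, so it is not $\Z/p\times\Z/p$. If $X$ is Calabi--Yau, Proposition \ref{prop:milnor} applies to its geometric fibre at $2$. A non-cyclic group of order $2p$ has several elements of order $2$, so $G$ has no such subgroup. The last sentence of (ii) is the theorem of \cite{Mi,MTW}.

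It remains to prove the converse in (iii). Let $\kappa\in\mathrm{Cl}(\Z[G])$ be the class of $\RG(X,\O_X)$, and let $H$ be a Sylow subgroup of index $i$. Then $\Res_H\kappa=0$. For a Sylow $2$-subgroup this is our assumption. The other Sylow subgroups are cyclic by (i), and for a cyclic group every generator of $H^{n+1}(H,\Z)$ is the class of a lens space.

Let $\mathcal A$ be the direct image on $Y$ of $\O_{X/H}$. Then $\pi^*\mathcal A=\O_X\otimes Q$, where $Q=\Z[G/H]$. For $j\ge1$, the class of $\RG(X,\pi^*\mathcal A^{\otimes j})$ is
$$Q^{\otimes j}\cdot\kappa=\Ind\big(\Res_HQ^{\otimes(j-1)}\cdot\Res_H\kappa\big)=0 .$$
The relation $([\mathcal A]-i)^{d+2}=0$ now gives $i^{d+2}\kappa=0$. The indices of the Sylow subgroups have no common factor, so $\kappa=0$.
\end{proof}

\section{Examples}

Free actions over $\Z$ are plentiful. For every finite group $G$ and every $d\ge1$ there is a $G$-torsor $X\to Y$ with $Y$ regular, projective and flat of relative dimension $d$ \cite[Appendix]{P2}. Over $\Z_{(p)}$ it is enough that the action on the fibre at $p$ be free.

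\begin{Example}
Let $d=1$ and $E=\O_Y$, and suppose that $Y(\C)$ is a connected curve of genus at least $2$ with its hyperbolic metric. Up to elementary factors, $Z(V)$ is the leading coefficient at $s=1$ of the Selberg zeta function twisted by $V$ \cite{RS,Sa}. By Serre duality, $\Reg(V)$ is formed from Petersson products of holomorphic differentials. Every prime is $1$-admissible. So for a free action over $\Z$ of any group with abelian Sylow subgroups, Corollary \ref{cor:formula} is an exact equivariant class number formula for these Selberg zeta functions. If Hypothesis \ref{hyp:two} holds, then $n=1$, and Theorem \ref{thm:class} computes the extension class from the same values.
\end{Example}

\begin{Example}
Let $p$ be odd, and let $G=\langle t\rangle$ of order $p$ permute the coordinates of $\mathbb P^{p-1}$ cyclically. Put
$$f_\lambda=x_0x_1\cdots x_{p-1}+\lambda\sum_{i\in\Z/p}x_i^{p-1}x_{i+1},$$
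and let $X$ be the hypersurface $f_1=0$ over $\Z_{(p)}$. By \cite[Thm.~5.1]{CCET}, its special fibre is smooth and $G$ acts freely on that fibre. Hence the same is true of $X$. Hypothesis \ref{hyp:two} holds with $n=d=p-2$. The standard generator of $H^{p-1}(\mathbb P^{p-1},\O(-p))$ gives a generator $y$ of $H^n(\O_X)$, and so a framing $\varphi$ with $r=0$.

We can compute $b(\varphi)$ by varying $\lambda$. In characteristic $p$ the only fixed point is $(1:\cdots:1)$, and there $f_\lambda=1$. So $G$ acts freely on the whole family over $\F_p[\lambda]$. Its extension class is a polynomial in $\lambda$ with no zeros, and is therefore constant.

At $\lambda=0$ we have $X(\Delta)$, where $\Delta$ is the boundary of a simplex, and $y$ is a fundamental class. The quotient $\Delta/G$ is the lens space with rotation numbers $1,\dots,(p-1)/2$. By Wilson's theorem,
$$b(\varphi)^2=\Big(\frac{p-1}{2}\Big)!^{\,\pm2}=(-1)^{(p+1)/2}\quad\text{in }\F_p .$$

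Theorem \ref{thm:class} now gives the following statement, for every K\"ahler metric on $Y(\C)$ and every $\chi\ne1$. The $p^p$-th power of the real number
$$p^{p-1}\,|1-\chi(t)|^{p-1}\;\frac{Z(1)\,|y|_{L^2}^2}{Z(\chi)\,|1|_{L^2}^2}$$
lies in $\Q(\mu_p)$. It is a unit at $p$, and it is congruent to $(-1)^{(p+1)/2}$ modulo $1-\chi(t)$.
\end{Example}

\end{document}
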